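# The hard-core free energy on amenable groups: the critical point and the word problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finitely generated amenable groups admit an efficient approximation scheme for the hard-core free energy. Below the uniqueness threshold, a deterministic scheme exists if and only if the word problem is in $\mathsf E$, and a randomized scheme exists if and only if it is in $\mathsf{BPE}$. At the threshold, a randomized scheme exists if and only if the word problem is in $\mathsf{BPP}$. The main ingredient is a local algorithm that estimates marginals of the critical hard-core model on any bounded-degree graph with $\mathrm{poly}(1/\varepsilon)$ queries.

## 1. Introduction

Fix $\Delta\ge3$, and put $d=\Delta-1$ and $\lambda_c=d^d/(d-1)^{d+1}$. For a finite graph with activities $\lambda_v$, let $Z=\sum_I\prod_{v\in I}\lambda_v$, summed over independent sets.

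Let $G$ be an amenable group with a finite symmetric generating set $S\ni1$. Following Briceño [1], an *instance* consists of a finite set $V_0$, a list of triples $(u,s,u')\in V_0\times S\times V_0$, and positive rational activities on $V_0$. We write the activities in binary. The instance describes the $G$-periodic graph $\Gamma$ on $G\times V_0$ with edges $\{(h,u),(hs,u')\}$. Its free energy is
$$f=\lim_n\frac{\log Z(\Gamma[F_n\times V_0])}{|F_n||V_0|},$$
where $(F_n)$ is a right Følner sequence.

Let $\mathcal H_G^\Delta(\lambda_0)$ be the class of loopless instances with degrees at most $\Delta$ and activities at most $\lambda_0$. An (additive) *FPTAS* computes $f$ within $\varepsilon$ in time polynomial in the input length and $1/\varepsilon$. An *FPRAS* does so with probability at least $3/4$. We write $\mathrm{WP}(G)$ for the word problem, $\mathsf E=\mathsf{DTIME}(2^{O(n)})$ and $\mathsf{BPE}=\mathsf{BPTIME}(2^{O(n)})$.

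### Previous results

The main theorem of [1] gives an FPRAS on $\mathcal H_G^\Delta(\lambda_0)$ when $\lambda_0<\lambda_c$ and $\mathrm{WP}(G)\in\mathsf E$. It gives an FPTAS if, in addition, $G$ has a finite-index ordered subgroup whose order is decidable in exponential time. This extends work of Weitz [2] and Gamarnik–Katz [3]. For $\lambda_0>\lambda_c$ there is no FPRAS unless $\mathsf{NP}=\mathsf{RP}$ [1, 4]. The case $\lambda_0=\lambda_c$ is not covered.

For finite graphs, Chen, Chen, Yin and Zhang [5] later proved polynomial mixing at $\lambda_c$, which gives an FPRAS. The bounds were improved by Chen–Jiang [6] and Ju–Liu–Yin [7]. These algorithms process the whole graph. Running them on Følner sets handles groups of polynomial growth, but in other groups the Følner sets have superpolynomial size.

The local algorithms known to me require $\lambda_0<\lambda_c$. Those based on truncating Weitz's tree [2, 8] have an exponent that diverges at $\lambda_c$. Constant-time marginal samplers are known for $\lambda_0<1/d$; see [9].

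### New results

**Theorem 1.** Let $G$ be a finitely generated amenable group and $\Delta\ge3$.

* **(a)** For $0<\lambda_0<\lambda_c$, the class $\mathcal H_G^\Delta(\lambda_0)$ has an FPTAS if and only if $\mathrm{WP}(G)\in\mathsf E$. It has an FPRAS if and only if $\mathrm{WP}(G)\in\mathsf{BPE}$.
* **(b)** The class $\mathcal H_G^\Delta(\lambda_c)$ has an FPRAS if and only if $\mathrm{WP}(G)\in\mathsf{BPP}$.

Thus orderability is unnecessary, the critical point is included, and the hypotheses on $G$ are optimal. For example, the lamplighter group $(\mathbb Z/2)\wr\mathbb Z$ and the first Grigorchuk group are not virtually orderable and have superpolynomial growth. Both admit an FPTAS below $\lambda_c$ and an FPRAS at $\lambda_c$.

The algorithms in (a) are a short combination of Weitz's method with thermodynamic integration. The substantial new parts are the two directions of (b). The algorithm rests on the next theorem, in which a *query* lists the neighbors of a visited vertex, reads its activity, or tests two visited vertices for equality.

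**Theorem 2.** There is an absolute constant $K$ with the following property. Let $\Gamma$ be any finite or infinite graph of maximum degree at most $\Delta$, with activities in $[0,\lambda_c]$. A randomized algorithm estimates the occupation probability of a given vertex within $\varepsilon$, with probability at least $3/4$, using time and queries at most $C_\Delta\varepsilon^{-K}$.

The exponent $K$ is large, but it depends on neither the degree nor the distance to the threshold. Randomness is necessary (Remark 11).

**Corollary 3.** There is a two-generated solvable group that has an FPRAS for every $\lambda_0<\lambda_c$ and has none at $\lambda_c$. This requires no complexity assumption.

We do not settle the existence of a deterministic FPTAS at $\lambda_c$.

### Method

At $\lambda_c$, Weitz's tree must be explored to depth about $\varepsilon^{-2}$, so we can only sample from it. We factor its recursion into a scalar map $g$ and a nonlinear average (§2). When the average is linear, a multilevel estimator solves the recursion at polynomial cost, whatever the depth (§3). Newton's method reduces the true recursion to this case (§§4–5). For the converse in (b), we construct critical graphs of polynomial size that carry an inverse-polynomial correlation over a prescribed distance (§7).

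Several ideas are borrowed. The coordinate $\operatorname{arsinh}\sqrt R$ and its $\ell^2$ contraction come from [10, 11]. Section 3 uses randomized multilevel Monte Carlo [12] and the Poisson product estimator [13]; see [14] for related work on nested expectations. Linearizing around a coarser recursive estimate appears in [15]. The norm in §4 is modelled on the BMO norms used for quadratic backward stochastic equations [16].

In §§2–5, the constants $c,C$ and those implicit in $\lesssim$ and $O(\cdot)$ are absolute unless stated otherwise.

## 2. The tree recursion

Let $R(\Gamma,v)$ be the odds that $v$ is occupied in a finite graph $\Gamma$. If $v$ has neighbors $v_1,\dots,v_k$, a telescoping product of partition functions gives Weitz's recursion
$$R(\Gamma,v)=\lambda_v\prod_{i=1}^k\bigl(1+R(\Gamma-\{v,v_1,\dots,v_{i-1}\},v_i)\bigr)^{-1}.$$
Unfolding it gives a tree in which the root has at most $\Delta$ children and every other node has at most $d$. A node at depth $T$ can be examined with $\mathrm{poly}(\Delta T)$ queries to $\Gamma$.

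We treat the children of the root separately and pad with nodes of activity zero. So we study complete $d$-ary trees with
$$R_v=\lambda_v\prod_{i=1}^d(1+R_{vi})^{-1},\qquad 0\le\lambda_v\le\lambda_c.\tag{1}$$
*Truncating at depth $T$* means making the depth-$T$ nodes leaves of activity zero.

For $x\in\mathbb R^d$, write $\bar x=\langle x\rangle=\frac1d\sum x_i$ and $\operatorname{var}x=\langle x^2\rangle-\langle x\rangle^2$. Functions and products act coordinatewise. For an array $x$ on the tree, $\langle x\rangle_v$ and $\operatorname{var}_vx$ refer to its values at the children of $v$.

### Coordinates

For $s\ge0$ define
$$A(s)=d(1-e^{-s/d}),\qquad B(s)=\frac{d\lambda_ce^{-s}}{1+\lambda_ce^{-s}},\qquad H(s)=\sqrt d\operatorname{arsinh}\sqrt{\lambda_ce^{-s}}.$$
Put $J=AB$, $s_*=d\log\frac d{d-1}\in[1,2]$, $y_*=H(s_*)\ge1$, and
$$L(x)=2d\log\cosh\bigl((y_*+x)/\sqrt d\bigr).$$
Then $H'=-\sqrt B/2$, $(L')^2=4A(L)$ and $L(0)=s_*$. Since $d\lambda_c\le8$, we have $0\le H<3$ and $J(s)\le8se^{-s}$. In particular, $J\le1/4$ outside $[1/32,6]$.

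Direct calculation gives $J(s_*)=1$, $J'(s_*)=0$, $(\log B)''\le0$ and $(\log A)''=-(2d\sinh(s/2d))^{-2}$. So $\log J$ is concave, with second derivative at most $-c$ on $(0,3]$. Hence
$$J(s)\le1-c\min\{(s-s_*)^2,1\}.\tag{2}$$

Fix a smooth nondecreasing function $\chi$ with $\chi(t)\ge t$, with $\chi=1/2$ on $[0,1/4]$, and with $\chi(t)=t$ on $[3/4,1]$. An explicit mollification of $\max\{t,1/2\}$ will do. Define $N$ on $[0,\infty]$, and then $g$, by
$$N(s)=\frac12\int_{s_*}^s\sqrt{B/\chi(J)},\qquad g(N(s))=H(s)-y_*.$$
Then $g'(N(s))=-\sqrt{\chi(J(s))}$. This equals $-1/\sqrt2$ near both ends of the range of $N$, and we extend $g$ affinely to $\mathbb R$.

The function $L$ on $[-4,4]$, the function $N$, and each of their derivatives are bounded uniformly in $d$. For $N$, this holds because $\sqrt B$ and its derivatives are $O(e^{-s/2})$. Each derivative of $g$ is also uniformly bounded, since $N'\ge c$ on $[1/32,6]$. From (2) and $J'(s_*)=0$ we get
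$$g(0)=g''(0)=0,\qquad |g'(x)|\le1-c\min\{x^2,1\}.\tag{3}$$
Near $s_*$ we have $N'=1/(2\sqrt A)$. So there is an absolute $r_0\in(0,1]$ with
$$N(L(x))=x\qquad(|x|\le2r_0).\tag{4}$$

Set $z_v=\sqrt d\operatorname{arsinh}\sqrt{R_v}-y_*\in[-3,3]$ and $\gamma_v=\log(\lambda_c/\lambda_v)\in[0,\infty]$. Recursion (1) becomes
$$z_v=g(M_v(z)),\qquad M_v(x)=N(\gamma_v+\langle L(x)\rangle_v).\tag{5}$$

### One-step estimates

We drop the index $v$ and put
$$\kappa=\min\{\gamma,1\},\qquad a(x)=d\,\nabla M(x),\qquad \mathcal E(z)=\kappa+\operatorname{var}z+\bar z^4.$$
For any $a,w\in\mathbb R^d$ with $\langle a^2\rangle\le1$,
$$\operatorname{var}w\le2\bigl(\langle w^2\rangle-\langle aw\rangle^2\bigr)+2\langle w^2\rangle\operatorname{var}a.\tag{6}$$
Indeed, $w-\langle aw\rangle a$ has mean square at most $\langle w^2\rangle-\langle aw\rangle^2$.

**Lemma 4.** There is $c_0\in(0,1/2]$ such that, for $x\in[-4,4]^d$, $z\in[-3,3]^d$ and $\|\xi\|_\infty\le r_0$:

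* **(a)** $\langle a(x)^2\rangle\le1-c_0\kappa$ and $\operatorname{var}a(x)\lesssim\operatorname{var}x$.
* **(b)** $|M(z)|\le|\bar z|+C\mathcal E(z)$.
* **(c)** $g(M(z))^2+c\,\mathcal E(z)\le\langle z^2\rangle+C\kappa$.
* **(d)** $|M(z+\xi)-M(z)-\langle a(z+\xi)\xi\rangle|\lesssim\operatorname{var}\xi+\|\xi\|_\infty^2\mathcal E(z)$.

*Proof.* Let $s=\gamma+\langle L(x)\rangle$, so that $a_i=N'(s)L'(x_i)$.

(a) The variance bound holds because $L'$ is Lipschitz. If $\gamma=\infty$ then $a=0$. Otherwise, concavity of $A$ gives
$$\langle a^2\rangle\le B(s)A(s-\gamma)/\chi(J(s)).$$
For $s>6$ this is at most $1/2$. For $s\le6$, use $A(s-\gamma)\le A(s)-\gamma A'(s)\le(1-c\gamma)A(s)$ and $J\le\chi(J)$.

(b) Since $\langle L(x)\rangle=L(\bar x)+O(\operatorname{var}x)$,
$$N^{(k)}(s)=N^{(k)}(L(\bar x))+O(\kappa+\operatorname{var}x),\qquad k=0,1,2.\tag{7}$$
By (a) with $\gamma=0$, the function $N\circ L$ is 1-Lipschitz. It vanishes at $0$, and (b) follows.

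(c) Replacing $\gamma$ by $0$ changes $M$ by $O(\kappa)$, so assume $\gamma=0$. Then $m:=M(z)=\langle\tilde az\rangle$, where $\tilde a=\int_0^1a(tz)\,dt$. By (a), $\langle\tilde a^2\rangle\le1$ and $\operatorname{var}\tilde a\lesssim\langle z^2\rangle$. By (3),
$$D:=\langle z^2\rangle-g(m)^2\ge(\langle z^2\rangle-m^2)+cm^4.$$
Both terms on the right are nonnegative, so $\bar z^4\le\langle z^2\rangle^2\lesssim D$. Now (6) gives $\operatorname{var}z\lesssim D$.

(d) At $x=z+t\xi$, the second derivative of $M$ in direction $\xi$ is
$$N'(s)\langle L''(x)\xi^2\rangle+N''(s)\langle L'(x)\xi\rangle^2.$$
Write $\xi=\bar\xi+(\xi-\bar\xi)$. The covariances of $L'(x)$ and $L''(x)$ with $\xi$ are $O(\sqrt{\operatorname{var}x\operatorname{var}\xi})$. Therefore, up to errors $O(\operatorname{var}\xi+\bar\xi^2\operatorname{var}x)$, we may replace $\langle L''(x)\xi^2\rangle$ by $\bar\xi^2L''(\bar x)$ and $\langle L'(x)\xi\rangle^2$ by $\bar\xi^2L'(\bar x)^2$. By (7), the second derivative equals
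$$\bar\xi^2(N\circ L)''(\bar x)+O\bigl(\operatorname{var}\xi+\bar\xi^2(\kappa+\operatorname{var}x)\bigr).$$
By (4), the first term vanishes when $|\bar z|\le r_0$, so it is always $O(\bar\xi^2\bar z^4)$. Also $\operatorname{var}x\le2\operatorname{var}z+2\operatorname{var}\xi$. Taylor's theorem completes the proof. ∎

We record a quantitative form of the known decay of correlations.

**Lemma 5.** Changing the values at depth $T$ arbitrarily within $[-3,3]$ changes the root value in (5) by $O(T^{-1/2})$. If all activities are at most a fixed $\lambda_0<\lambda_c$, the change is exponentially small in $T$.

*Proof.* By Lemma 4(a), $M$ is $\sqrt{1-c_0\kappa}$-Lipschitz in the supremum norm. This gives the second claim. On bounded intervals, (3) gives $|g(x)-g(x')|\le|x-x'|-c|x-x'|^3$. Decrease $c$ so that $t-ct^3$ is increasing on $[0,6]$. The largest discrepancy $D_j$ at distance $j$ above depth $T$ then satisfies $D_{j+1}\le D_j-cD_j^3$. Hence $D_T^{-2}\ge2cT$. ∎

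The odds at the root of Weitz's tree are $\lambda_v\exp(-\frac1d\sum_iL(z_i))$, with at most $d+1$ terms. This is an $O(1)$-Lipschitz function of the children's values. So the occupation probability $p_v$ in an infinite graph is well defined as a finite-volume limit, and it is determined within $O(T^{-1/2})$ by the ball of radius $T$. To prove Theorem 2, it suffices to estimate the root value in (5).

## 3. The recursion with linear averages

Consider a finite rooted tree. Each node has a number $b_v$, with $|b_v|$ bounded by a fixed absolute constant. It also has real weights $P_{vv'}$ on its children, with $\sum_{v'}|P_{vv'}|\le1$. Let $u$ be the unique solution of
$$u=b+Pg(u).\tag{8}$$
In one *step* we may read $b_v$ and the row $P_v$, draw an elementary random variable, or perform an arithmetic operation.

**Proposition 6.** For any node $v$, one can estimate $u_v$ within $\varepsilon$, with probability at least $3/4$, in $C\varepsilon^{-C}$ steps. The bound does not depend on the height.

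By (3), $|g(x)|\le1+(1-c)|x|$. So all solutions of $u=b+\rho Pg(u)$ with $0\le\rho\le1$ take values in an interval $I=[-K_1,K_1]$, where $K_1$ is an absolute integer. Choose $c_1\in(0,1]$ with $g'(x)^2\le1-c_1x^2$ on $I$.

A *sampler* for a number is a randomized procedure whose output has that number as its mean. All calls to samplers use fresh randomness.

**Lemma 7.** Let $\varphi$ be $g$ or $g''$. Let $X$ be a sampler for $x\in I$ with $\mathbb EX^2\le4(K_1^2+1)$. Then there is a sampler for $\varphi(x)$ with second moment at most $C\,\mathbb EX^2$. The number of its calls to $X$ is independent of their results and has mean at most $C$.

*Proof.* By (3), $\psi(x)=\varphi(x)/x$ is smooth, with uniformly bounded derivatives. Cut it off outside $I$ and extend it with period $2\pi K_1$. Its Fourier coefficients are $O((1+|j|)^{-4})$. Sampling $j$ with probability proportional to $(1+|j|)^{-4}$ gives a representation
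$$\psi(x)=C_1\,\mathbb E[\zeta e^{i\omega x}]\qquad(x\in I),$$
where $C_1$ is an absolute integer, $\zeta\in\{0,\pm1,\pm i\}$, $\omega=j/K_1$, and $\mathbb E\omega^2\le C$.

Draw $(\zeta,\omega)$, put $\ell=1+\omega^2$, and draw $n\sim\mathrm{Poisson}(\ell)$. Using independent copies of $X$, return
$$C_1X_0\operatorname{Re}\Bigl[\zeta\prod_{j=1}^n(1+i\omega X_j/\ell)\Bigr].$$
Given $\omega$, the product has mean $e^{i\omega x}$. Its mean squared modulus is $\exp(\omega^2\mathbb EX^2/\ell)\le C$. ∎

*Proof of Proposition 6.* Let $\theta\le1/2$ be a small rational constant, chosen below. Until then, constants written $C$ do not depend on $\theta$. Put $r=1-\theta^2$ and $\delta_k=r^k$, and define
$$u^k=b+(1-\delta_k)Pg(u^k),\qquad w^k=u^{k+1}-u^k.$$
At every node we construct samplers $U_k$ for $u^k$ and $W_k$ for $w^k$ such that
$$\operatorname{Var}U_k\le\delta_k,\qquad\mathbb EW_k^2\le\theta^2\delta_k.\tag{9}$$
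Start with $U_0=b$. Suppose that $U_0,\dots,U_k$ and $W_0,\dots,W_{k-1}$ have been constructed. Summing $|w^i|\le\theta\sqrt{\delta_i}$ gives
$$|u^k-u^j|\le2\sqrt{\delta_j}/\theta\qquad(j\le k).\tag{10}$$
Write $\delta=\delta_k$ and $\delta'=\delta_{k+1}$. At each node put $\sigma=(u^k)^2+\delta$.

For $t\in[0,1]$, the procedure $U_j+\mathrm{Bernoulli}(t)W_j$ is a sampler for $u^j+tw^j\in I$. Its second moment is at most $4((u^j)^2+\delta_j)$, so Lemma 7 applies to it.

*Step 1: a sampler for $g'(u^k)$.* For $0\le j<k$,
$$g'(u^{j+1})-g'(u^j)=w^j\int_0^1g''(u^j+tw^j)\,dt.$$
Choose $t$ uniformly, apply Lemma 7, and multiply by an independent $W_j$. This gives a sampler $Y_j$ for the difference. By (10),
$$\mathbb EY_j^2\le C\delta_j((u^j)^2+\delta_j)\le C_\theta\,\delta\,r^{2(j-k)}\sigma.$$
Let $Y_{-1}$ be a $\pm1$ variable with mean $g'(b)$. It satisfies the last bound too.

Put $\pi_j=\Lambda\delta r^{3(j-k)}$, where $\Lambda$ is a positive integer. For each $-1\le j<k$, sum $\mathrm{Poisson}(\pi_j)$ copies of $Y_j$ and divide by $\pi_j$. Let $D$ be the total over $j$. Then $\mathbb ED=g'(u^k)$ and
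$$\operatorname{Var}D=\sum_j\frac{\mathbb EY_j^2}{\pi_j}\le\frac{C_\theta\sigma}\Lambda\sum_jr^{k-j}\le\frac{c_1\sigma}4,$$
provided $\Lambda=\Lambda(\theta)$ is large.

We have $\delta'\ge3\delta/4$, and $(1-p)(1-q)\le1-(p+q)/2$ for $p,q\in[0,1]$. Therefore
$$(1-\delta')\mathbb ED^2\le(1-\delta')\Bigl(1-\tfrac34c_1(u^k)^2\Bigr)+\tfrac14c_1\delta\le1-\tfrac18c_1\sigma.\tag{11}$$

*Step 2: the sampler $W_k$.* Subtracting the equations for $u^{k+1}$ and $u^k$ gives
$$w^k=P\bigl[(1-\delta')g'(u^k)w^k+\beta\bigr],$$
where
$$\beta=\theta^2\delta\,g(u^k)+(1-\delta')(w^k)^2\int_0^1(1-t)g''(u^k+tw^k)\,dt.$$
We define $W_k$ by induction on the height of the node. It is zero at leaves.

Suppose $W_k$ is defined and satisfies (9) at the children of $v$. At each child, Lemma 7 and two further independent copies of $W_k$ give a sampler $\tilde\beta$ for $\beta$ with
$$\mathbb E\tilde\beta^2\le C\theta^4\delta^2\sigma.$$
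Here $t$ is drawn with density $2(1-t)$. This sampler makes at most $C$ expected calls to $U_k$ and $W_k$.

To run $W_k$ at $v$, choose a child $v'$ with probability $|P_{vv'}|$, and return zero if none is chosen. Otherwise return
$$\operatorname{sgn}(P_{vv'})\Bigl[B_1\,D\,W_k+\frac{B_2}{\theta\delta}\,\tilde\beta\Bigr],$$
with all samplers evaluated at $v'$. The variables $B_1\sim\mathrm{Bernoulli}(1-\delta')$ and $B_2\sim\mathrm{Bernoulli}(\theta\delta)$ are independent. A term is evaluated only if its Bernoulli factor is one.

The mean is $w^k_v$. Given $v'$, inequality (11) bounds the second moment by
$$\Bigl(1-\frac{c_1\sigma}8\Bigr)\theta^2\delta+2\theta\sqrt\delta\cdot C\theta^2\delta\sqrt\sigma+C\theta^3\delta\sigma\le\theta^2\delta\Bigl(1-\frac{c_1\sigma}8+C\theta\sigma\Bigr).$$
For small $\theta$ this is at most $\theta^2\delta$.

Let $U_{k+1}$ be the average of two independent copies of $U_k+W_k$. Its variance is at most $(1+\theta^2)\delta/2\le\delta'$. This proves (9).

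*Step 3: cost.* The expected number of direct recursive calls from $W_k$ to $W_k$ is at most $1-\delta'+C\theta\delta$. Fix $\theta$ small enough that Step 2 holds and this number is at most $1-\delta/2$. One call then causes at most $2/\delta$ expected invocations of $W_k$ in total.

Let $t_j\ge1$ bound the expected cost of $U_0,\dots,U_j,W_0,\dots,W_{j-1}$ at all nodes. Apart from its recursive calls, an invocation of $W_k$ has expected cost at most
$$C(k+1)+C\sum_{j=-1}^{k-1}\pi_jt_{j+1}+C\delta t_k\lesssim\delta\sum_{j=0}^kr^{3(j-k)}t_j.$$
Here we used $k+1\lesssim r^{-2k}$. So we can take $t_{k+1}\le C\sum_{j\le k}r^{3(j-k)}t_j$, which gives $t_k\le C^{k+1}$.

The tree is finite, so $u^k\to u$, and (10) gives $|u-u^k|\le2\sqrt{\delta_k}/\theta$. Take the least $k$ with $\sqrt{\delta_k}\le\theta\varepsilon/8$. Run $U_k$, aborting after $8C^{k+1}$ steps. Chebyshev's and Markov's inequalities finish the proof. ∎

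## 4. Newton's method

Let $z$ solve (5) on a tree truncated at depth $T$, and write $\mathcal E_v$ for $\mathcal E(z)$ at $v$. Define
$$(Q\varphi)_v=(1-c_0\kappa_v)\langle\varphi\rangle_v$$
at internal nodes, and $Q\varphi=0$ at leaves. For a function $\rho$ on internal nodes, extended by zero, and for any array $\xi$, put
$$\|\rho\|_*=\Bigl\|\sum_{t\ge0}Q^t|\rho|\Bigr\|_\infty,\qquad\|\xi\|_{\mathrm B}=\|\xi\|_\infty+\|\operatorname{var}\xi\|_*^{1/2}.$$
The second expression is a norm, and $\|\xi\|_{\mathrm B}\le(1+\sqrt T)\|\xi\|_\infty$.

Induction on height gives two facts. First, $\|\kappa\|_*\le1/c_0$. Second, if $\varphi,D,\rho\ge0$ and $\varphi+D\le Q\varphi+\rho$ at internal nodes, then
$$\max\{\|\varphi\|_\infty,\|D\|_*\}\le\|\rho\|_*+\max_{\text{leaves}}\varphi.\tag{12}$$
By Lemma 4(c), $z^2+c\mathcal E\le Q(z^2)+C\kappa$. Hence, independently of $T$,
$$\|\mathcal E\|_*\le C.\tag{13}$$

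For an array $x$ with values in $[-4,4]$, linearize each $M_v$ at $x$:
$$b_v=M_v(x)-\langle a_v(x)x\rangle_v,\qquad P_{v,vi}=a_v(x)_i/d.$$
At leaves put $b_v=N(\infty)$. By Lemma 4(a), these data satisfy the hypotheses of §3. Define $\mathcal N(x)=g(u)$, where $u$ solves (8).

**Lemma 8.** If $\|x-z\|_{\mathrm B}\le r_0$, then $\|\mathcal N(x)-z\|_{\mathrm B}\lesssim\|x-z\|_{\mathrm B}^2$.

*Proof.* Put $\xi=x-z$, $w=\mathcal N(x)-z$, $a=a_v(x)$, and $\rho_v=M_v(x)-M_v(z)-\langle a\xi\rangle_v$. Lemma 4(d) and (13) give $\|\rho\|_*\lesssim\|\xi\|_{\mathrm B}^2$.

At leaves $w=0$. At internal nodes $|w_v|\le|\langle aw\rangle_v|+|\rho_v|$, because $g$ is 1-Lipschitz. It follows that $w_v^2\le\langle aw\rangle_v^2+2|w_v||\rho_v|$. Let $D_v=Q(w^2)_v-\langle aw\rangle_v^2$, which is nonnegative by Lemma 4(a). Then
$$w^2+D\le Q(w^2)+2\|w\|_\infty|\rho|.$$
By (12), $\|w\|_\infty\le2\|\rho\|_*$ and $\|D\|_*\le4\|\rho\|_*^2$. Finally, (6) and Lemma 4(a) give
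$$\operatorname{var}w\lesssim D+\|w\|_\infty^2(\kappa+\operatorname{var}z+\operatorname{var}\xi).$$
By (13), $\|\operatorname{var}w\|_*\lesssim\|\rho\|_*^2$. ∎

An approximation that is good in the supremum norm need not be good in $\|\cdot\|_{\mathrm B}$. Soft thresholding repairs this.

**Lemma 9.** Let $\nu$ be sufficiently small and $\tau=\nu^{2/5}$. Put $\operatorname{clip}t=\max\{-\tau,\min\{t,\tau\}\}$ and $\operatorname{sh}t=t-\operatorname{clip}t$. If $\|\tilde z-z\|_\infty\le\nu$, then $\|\operatorname{sh}\tilde z-z\|_{\mathrm B}\lesssim\nu^{1/5}$.

*Proof.* Write $\operatorname{sh}\tilde z-z=(\operatorname{sh}\tilde z-\operatorname{sh}z)-\operatorname{clip}z$. Both terms have supremum norm at most $\tau$.

Since $\nu\le\tau/2$, the first term is at most $\nu\mathbf 1\{|z|>\tau/2\}$ in absolute value. Its variance at a node is therefore at most $16\nu^2\tau^{-4}\langle z^4\rangle\lesssim\tau\mathcal E$. By (13), this has $*$-norm $O(\tau)$.

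For the second term, let $\Psi(t)=\int_0^t\operatorname{clip}$. This function is even, convex and $\tau$-Lipschitz, and its derivative is 1-Lipschitz. Consequently
$$\Psi(t)-\Psi(s)-\Psi'(s)(t-s)\ge\tfrac12(\Psi'(t)-\Psi'(s))^2.$$
Averaging over the children gives $\langle\Psi(z)\rangle-\Psi(\bar z)\ge\frac12\operatorname{var}(\operatorname{clip}z)$. Lemma 4(b) gives $\Psi(z_v)\le\Psi(\langle z\rangle_v)+C\tau\mathcal E_v$. Since also $\Psi(z)\le3\tau$,
$$\Psi(z)+\tfrac12\operatorname{var}(\operatorname{clip}z)\le Q\Psi(z)+C\tau\mathcal E.$$
By (12) and (13), $\|\operatorname{var}(\operatorname{clip}z)\|_*\lesssim\tau$. ∎

## 5. Proof of Theorem 2

We define an algorithm $\mathcal A(\varepsilon)$ that estimates the root value in (5) within $\varepsilon$, with probability at least $3/4$.

First truncate at depth $T=\lceil C\varepsilon^{-2}\rceil$. By Lemma 5 this changes the root value by at most $\varepsilon/2$. Let $z$ be the solution on the truncated tree. If $\varepsilon$ is at least a small absolute constant $\varepsilon_0$, evaluate the whole tree, at cost $\Delta^{O(1)}$.

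Otherwise use five arrays, whose entries are computed only on demand and then stored.

* To compute $x^0_v$, estimate $z_v$ within $\nu=\sqrt\varepsilon$ by running $\mathcal A(\nu)$ on the subtree at $v$. Then apply $\operatorname{sh}$.
* To compute $x^i_v$ for $1\le i\le4$, estimate $\mathcal N(x^{i-1})_v$ within $\varepsilon^3$ by Proposition 6. Reading the data at one node requires $d$ entries of $x^{i-1}$.

Each estimate is a median of $O(\log(1/\eta))$ runs, so it fails with probability at most $\eta$. Entries are projected to $[-4,4]$, which keeps the procedure defined after a failure. The output is $x^4$ at the root.

*Accuracy.* Suppose first that every entry of every array meets its tolerance. An error of supremum norm $\varepsilon^3$ has $\mathrm B$-norm $O(\varepsilon^2)$. Lemmas 8 and 9 then give
$$\|x^i-z\|_{\mathrm B}\lesssim\varepsilon^{2^i/10}\qquad(0\le i\le4).$$
For small $\varepsilon_0$ the projections have no effect, and the final error is $O(\varepsilon^{8/5})\le\varepsilon/2$.

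*Failure probability.* The arrays have exponentially many entries, so we use a coupling. Give each pair $(i,v)$ an independent random seed. Define ideal arrays successively as follows. Run the estimator for $(i,v)$ with its seed, using the preceding ideal array if $i\ge1$. If it misses its tolerance, call $(i,v)$ *bad* and replace the estimate by its exact target. The accuracy bound applies to the ideal arrays.

Given all other seeds, $(i,v)$ is bad with probability at most $\eta$. Whether the actual algorithm requests $(i,v)$ is determined by those other seeds. If it requests no bad pair, then by induction on $i$ all requested entries equal the ideal ones.

Each entry requests at most $q=Cd\varepsilon^{-C}\log(1/\eta)$ entries of the preceding array. So the failure probability is at most $5q^4\eta$. This is at most $1/4$ for $\eta=(\varepsilon/\Delta)^{C'}$ with a large absolute $C'$.

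*Cost.* The cost satisfies $t(\varepsilon)\le(\Delta/\varepsilon)^Ct(\sqrt\varepsilon)$. The recursion has depth $O(\log\log(1/\varepsilon))$, and the exponents of $1/\varepsilon$ form a geometric series. Thus
$$t(\varepsilon)\le\varepsilon^{-2C}\Delta^{O(1+\log\log(1/\varepsilon))}\le C_\Delta\varepsilon^{-2C-1}.$$
Each access to the tree costs $\mathrm{poly}(\Delta/\varepsilon)$ graph queries, all along paths of length $O(\varepsilon^{-2})$ from the given vertex. ∎

**Remark 10 (finite precision).** The algorithm runs in polynomial time on a Turing machine. Rounding $b$ and $P$ toward zero with error $\eta'$ changes the solution of (8) by $O(dT\eta')$, so inverse-polynomial precision suffices for these data. After rounding, the output of each sampler is an arithmetic formula in Gaussian rationals. Its size is polynomial in the step bound, so it can be evaluated exactly.

All other real numbers in the samplers, including the Fourier coefficients and the auxiliary variables $t$, serve only to define discrete random choices. There are polynomially many such choices, so each needs only inverse-polynomial accuracy in total variation. The explicit smooth functions involved can be evaluated to that accuracy in polynomial time by quadrature and bisection.

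**Remark 11 (randomness is necessary).** For fixed $\Delta$, a deterministic algorithm for the task in Theorem 2 needs $\exp(\Omega(\varepsilon^{-2}))$ queries.

To see this, let $\zeta_t$ be the root value of the $d$-ary tree with activities $\lambda_c$, truncated at depth $t$. The numbers $\zeta_t$ are nonzero, alternate in sign and tend to zero. By (4) and $g(x)=-x+O(x^3)$, we have $|\zeta_t|\ge ct^{-1/2}$. Suppose the algorithm reads $q$ activities in this tree. Raise the activities of all unread leaves to $\lambda_c$; the output is unchanged. By the $\ell^2$ bound in Lemma 4(a), the new root value is within $6\sqrt{q/d^t}$ of $\zeta_{t+1}$. Taking $t=\lfloor c'\varepsilon^{-2}\rfloor$ with $c'$ small forces $q=\Omega(\varepsilon^2d^t)$.

## 6. The algorithms of Theorem 1

From now on, constants may depend on $G$, $\Delta$ and $\lambda_0$. In a finite graph,
$$t\frac{d}{dt}\log Z(t\lambda)=\sum_vp_v(t\lambda).$$
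The right side is nondecreasing in $t$, since its derivative in $\log t$ is a variance. Also $p_v(t\lambda)\le\min\{1,4t\}$.

Apply this to $\Gamma[F_n\times V_0]$. For fixed $T$, all but $o(|F_n|)$ vertices have their radius-$T$ ball inside this subgraph. Lemma 5 and dominated convergence give
$$f=\int_0^1\varrho(t)\frac{dt}t,\qquad\varrho(t)=\frac1{|V_0|}\sum_{u\in V_0}p_{(1,u)}(t\lambda),$$
and $\varrho$ is nondecreasing. Comparing upper and lower Riemann sums at the points $t_j=(1+\varepsilon)^{-j}$, $j\ge0$, gives
$$f=\log(1+\varepsilon)\sum_{j:\,t_j\ge\varepsilon}\varrho(t_j)+O(\varepsilon).$$
So it suffices to estimate polynomially many marginals within $\varepsilon^2$. We represent a vertex by a word and an element of $V_0$, so that equality tests are instances of $\mathrm{WP}(G)$.

If $\lambda_0<\lambda_c$, evaluate Weitz's tree to depth $O(\log(1/\varepsilon))$, which suffices by Lemma 5. This is a deterministic polynomial-time computation whose equality tests involve words of length $O(\log(1/\varepsilon))$. It gives an FPTAS if $\mathrm{WP}(G)\in\mathsf E$. After amplifying each test, it gives an FPRAS if $\mathrm{WP}(G)\in\mathsf{BPE}$.

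If $\lambda_0=\lambda_c$, use Theorem 2. The words now have length $\mathrm{poly}(1/\varepsilon)$. After amplification, we get an FPRAS if $\mathrm{WP}(G)\in\mathsf{BPP}$. ∎

## 7. The converses

### Long-range correlations decide the word problem

An *$m$-wire*, for $m\ge2$, is a finite graph $Y$ of maximum degree at most $\Delta$, with positive rational activities and two distinguished vertices $u,v$. These vertices must have degree at most $\Delta-1$ and distance at least $m$. The *strength* of the wire is $|\operatorname{Cov}(\sigma_u,\sigma_v)|$, where $\sigma$ is the occupation indicator.

**Lemma 12.** From an $m$-wire $Y$ of strength $\alpha$ and a word $w=s_1\cdots s_m$, one can construct in polynomial time an instance with the same activities and degrees at most $\Delta$. Its free energy $f(w)$ equals a number $f_1$ depending only on the wire if $w=1$ in $G$. Otherwise $|f(w)-f_1|\ge\alpha/(16|Y|)$.

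*Proof.* Take $V_0=V(Y)$. For $i\le m$, label by $s_i$ each edge going from distance $i-1$ to distance $i$ from $u$. Label all other edges by $1$, and add the triple $(v,1,u)$.

Let $w_x$ be the prefix of $w$ of length $\min\{\operatorname{dist}(u,x),m\}$. The sets $Y_h=\{(hw_x,x):x\in V_0\}$ partition $\Gamma$ into copies of $Y$. The added edges join $v$ in $Y_h$ to $u$ in $Y_{hw}$. If $w$ has order $k$, the copies therefore form cycles of length $k$, or infinite chains if $k=\infty$.

Let $\mathcal Z_{ab}$ be the total weight of the independent sets of $Y$ with $(\sigma_u,\sigma_v)=(a,b)$. The transfer matrix is
$$\mathcal T=\mathcal Z\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$
It is positive, so its eigenvalues are $\mu>0$ and $r\mu$ with $-1<r<1$. We have $\mu\le2Z(Y)$ and $|\det\mathcal T|=\alpha Z(Y)^2$. Hence $|r|\ge\alpha/4$.

A cycle of $k$ copies has partition function $\operatorname{tr}\mathcal T^k$. A chain of $j$ copies has log-partition function $j\log\mu+O_Y(1)$. Up to $o(|F_n|)$ vertices, $F_n\times V_0$ is a union of complete cycles, or of $o(|F_n|)$ finite chains. Therefore
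$$|Y|f(w)=\log\mu+\tfrac1k\log(1+r^k),$$
where the last term is zero for $k=\infty$. For $k\ge2$, that term has absolute value at most $\frac12|\log(1+r)|$. So it differs from its value at $k=1$ by at least $\frac12|\log(1+r)|\ge|r|/4$. ∎

**Necessity in Theorem 1(a).** Let $Y$ be a path with $m$ edges and a fixed rational activity $0<\lambda\le\lambda_0$. Then $|\det\mathcal Z|=\lambda^{m+1}$ and $Z(Y)\le(1+\lambda)^{m+1}$, so the strength is at least $2^{-O(m)}$. Run the approximation scheme on $w$ and on the word $1^m$, with a suitable $\varepsilon=2^{-O(m)}$. Comparing the answers decides whether $w=1$ in time $2^{O(m)}$. The procedure is deterministic if the scheme is. ∎

### Critical wires

**Proposition 13.** For large $m$, one can construct in randomized time $\mathrm{poly}(m)$ a list of $m$-wires with activities at most $\lambda_c$. With probability at least $0.9$, one of them has strength at least $\frac12m^{-38}$.

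For a finite graph, the *Bethe functional* is
$$\Phi(x)=\sum_v\Bigl[x_v\log\frac{\lambda_v}{x_v}+(\deg v-1)(1-x_v)\log(1-x_v)\Bigr]-\sum_{uv}(1-x_u-x_v)\log(1-x_u-x_v).$$
Its domain consists of the $x\in[0,1]^V$ with $x_u+x_v\le1$ on every edge $uv$. We use the following theorem of Ruozzi [17, §4]: *on a bipartite graph, $\log Z\ge\max\Phi$.* His theorem covers binary models with log-supermodular factors and arbitrary vertex weights. The hard-core model has this form after complementing the spins on one side.

*Proof of Proposition 13.*

*Step 1: the base graph.* Take $m$ copies of $K_{\Delta,\Delta}$. Delete one edge $a_ib_i$ from the $i$th copy, and add the edges $b_ia_{i+1}$ for $i<m$. The resulting graph $X$ is connected and bipartite. All degrees equal $\Delta$, except at $o=a_1$ and $o'=b_m$. These two vertices have degree $d$ and distance at least $m$.

For $y=(y_1,y_2)$ near zero, give $o$ and $o'$ the activities $\frac{d-1}d\lambda_ce^{y_1}$ and $\frac{d-1}d\lambda_ce^{y_2}$. Give every other vertex activity $\lambda_c$. All activities are at most $\lambda_c$. Let $\Phi_y$ be the Bethe functional and $F(y)=\max\Phi_y$.

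*Step 2: any interior stationary point is the maximizer.* Move a boundary point $x$ a fraction $t$ of the way toward the constant vector $\zeta=1/(\Delta+2)$. Then $\Phi_y$ changes by $b\,t\log(1/t)+O(t)$, where
$$b=\zeta\,\#\{v:x_v=0\}+(1-2\zeta)\,\#\{uv:x_u+x_v=1\}-(1-\zeta)\sum_{v:\,x_v=1}(\deg v-1).$$
Every edge at a vertex with $x_v=1$ is counted in the second term, and no edge has two such endpoints. Since $1-\zeta(\deg v+1)>0$, we get $b>0$. So every maximizer is interior.

The stationarity equations are
$$\frac{x_v}{1-x_v}=\lambda_v\prod_{u\sim v}\frac{1-x_u-x_v}{1-x_v}.\tag{14}$$
They imply that the numbers $R_{u\to v}=x_u/(1-x_u-x_v)$ satisfy
$$R_{v\to w}=\lambda_v\prod_{u\sim v,\ u\ne w}(1+R_{u\to v})^{-1}.$$
Unfold these equations to arbitrary depth. Lemma 5 shows that they have at most one nonnegative solution. By (14), that solution determines $x$. So the stationary point is unique.

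*Step 3: the two ends interact.* At $y=0$, the constant vector $x^0=1/\Delta$ solves (14). Let $\mathcal K=-\nabla^2\Phi_0(x^0)$. After changing signs on one side of the bipartition, direct differentiation shows that $\mathcal K$ becomes
$$\frac\Delta{\Delta-2}\,\mathrm{Lap}_X+a\,(e_oe_o^{\mathsf T}+e_{o'}e_{o'}^{\mathsf T}),\qquad a=\frac\Delta{\Delta-1},$$
where $\mathrm{Lap}_X$ is the graph Laplacian. By Cauchy–Schwarz along paths from $o$, each squared coordinate of a vector is at most $O(m)$ times this quadratic form. Hence $\|\mathcal K^{-1}\|=O(m^2)$.

The matrix describes an electrical network in which $o$ and $o'$ are each grounded through a conductance $a$. Let $\mathcal R=O(m)$ be the effective resistance between them without the grounding. The series and parallel laws give
$$|(\mathcal K^{-1})_{oo'}|=\frac1{a(2+a\mathcal R)}\ge\frac cm.$$

Identify $y$ with $y_1e_o+y_2e_{o'}$, and use Euclidean norms. Since the degrees are bounded,
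$$\nabla\Phi_y(x^0+\xi)=y-\mathcal K\xi+q(\xi),\qquad q(0)=0,\qquad\|Dq(\xi)\|=O(|\xi|).$$
For $|y|\le cm^{-4}$, the map $\xi\mapsto\mathcal K^{-1}(y+q(\xi))$ is a contraction of the ball of radius $2\|\mathcal K^{-1}\||y|$. By Step 2, its fixed point gives the maximizer. Taylor expansion at $x^0$ yields
$$F(y)=F(0)+y\cdot x^0+\tfrac12\,y^{\mathsf T}\mathcal K^{-1}y+O(m^6|y|^3).$$
Put $\eta=m^{-8}$ and $\square F=F(\eta,\eta)-F(\eta,0)-F(0,\eta)+F(0,0)$. For large $m$,
$$|\square F|\ge cm^{-17}.\tag{15}$$

*Step 4: a random lift.* Put $n=m^{19}$. Replace each vertex of $X$ by $n$ copies, and each edge by an independent uniform perfect matching. Call the resulting bipartite graph $Y$, and lift the activities. Lifting the maximizer of $\Phi_y$ and applying Ruozzi's theorem gives $\log Z_y(Y)\ge nF(y)$.

For the upper bound we use the standard first-moment calculation for random lifts (compare [18]):
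$$\mathbb EZ_y(Y)=\sum_{(k_v)}\prod_v\binom n{k_v}\lambda_v^{k_v}\prod_{uv}\frac{(n-k_u)!\,(n-k_v)!}{n!\,(n-k_u-k_v)!}.$$
The sum is over integer vectors $k$ with $k/n$ in the domain of $\Phi_y$. By Stirling's formula, each term is at most $n^{O(m)}e^{n\Phi_y(k/n)}$, and there are $n^{O(m)}$ terms. By Markov's inequality, with probability at least $0.99$,
$$\log Z_y(Y)=nF(y)+O(m\log m)\qquad\text{for all }y\in\{0,\eta\}^2.$$
On this event, (15) gives $|\square\log Z|\ge cm^2-O(m\log m)\ge1$.

Let $n_o$ and $n_{o'}$ count the occupied vertices above $o$ and $o'$. Then
$$\partial_{y_1}\partial_{y_2}\log Z_y=\operatorname{Cov}_y(n_o,n_{o'}).$$
So this covariance has absolute value at least $1$ at some $y\in[0,\eta]^2$. Its partial derivatives are third cumulants, bounded by $n^3$. After rounding each $e^{y_i}$ down to a multiple of $n^{-4}$, its absolute value is still at least $1/2$. Hence some $u$ above $o$ and $v$ above $o'$ satisfy $|\operatorname{Cov}_y(\sigma_u,\sigma_v)|\ge1/(2n^2)$.

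Output $Y$ with every choice of these grid activities and every such pair $u,v$. Each choice is an $m$-wire, and there are polynomially many. ∎

**Necessity in Theorem 1(b).** Given a word $w$, pad it to a sufficiently large length $m$ and construct the list of Proposition 13. For each wire, use the amplified FPRAS to estimate $f(w)-f(1^m)$. If $w=1$ in $G$, all these differences vanish. Otherwise, by Lemma 12, with probability at least $0.9$ one of them has absolute value at least $m^{-38}/(32|Y|)$. Inverse-polynomial accuracy distinguishes the two cases. So $\mathrm{WP}(G)\in\mathsf{BPP}$, and Theorem 1 is proved. ∎

## 8. Proof of Corollary 3

Encode positive integers in unary. A standard padding argument gives a set $\mathcal S\in\mathsf{BPE}\setminus\mathsf{BPP}$. By diagonalization, choose $\mathcal S_0$ decidable in time $2^{O(2^k)}$ but not in time $2^{k^{O(1)}}$. Then $\mathcal S_0\notin\mathsf{BPP}$, while $\mathcal S_1=\{2^k:k\in\mathcal S_0\}$ lies in $\mathsf E$. If $\mathcal S_1\notin\mathsf{BPP}$, take $\mathcal S=\mathcal S_1$. Otherwise $\mathcal S_0\in\mathsf{BPE}$, and we take $\mathcal S=\mathcal S_0$.

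We use a construction of P. Hall [19]. Take generators $a_i$ for $i\in\mathbb Z$ and central generators $c_k$ for $k\ge1$, with $[a_i,a_j]=c_{j-i}$ for $i<j$. Extend this group by the shift $t:a_i\mapsto a_{i+1}$. The result is solvable and is generated by $a_0$ and $t$. Its elements have unique normal forms
$$\prod_ia_i^{p_i}\prod_kc_k^{q_k}\,t^j.$$
For a word of length $m$, this form is computable in polynomial time and involves only $k\le m$.

Let $G$ be the quotient by $\langle c_k:k\in\mathcal S\rangle$. A word is trivial in $G$ exactly when $j=0$, all $p_i=0$, and $q_k=0$ for all $k\notin\mathcal S$. Thus $\mathrm{WP}(G)\in\mathsf{BPE}$. On the other hand, $c_k$ is represented by a word of length $O(k)$, and it is trivial exactly when $k\in\mathcal S$. Thus $\mathrm{WP}(G)\notin\mathsf{BPP}$. Theorem 1 now gives the corollary. ∎
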